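\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\ch}{ch}
\newcommand{\QQ}{\mathbf Q}
\newcommand{\CC}{\mathbf C}
\newcommand{\PP}{\mathbf P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\cF}{\mathcal F}
\newcommand{\vac}{|0\rangle}

\title[Characteristic classes via two lines]{Characteristic classes of
Hilbert schemes of points via two lines in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Nieper-Wi\ss kirchen's formula for the
multiplicative classes of the Hilbert schemes of points on a non-compact
simply-connected surface.

All of its coefficients are found by integrating over the subschemes of two
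lines in the projective plane. Neither equivariant cohomology nor Jack
polynomials are needed.

The formulas for the Chern character and for tautological bundles follow from
the same calculation.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $X$ be a \emph{surface}, by which we mean a connected smooth
quasi-projective complex variety of dimension two. Its subschemes of length
$n$ form the Hilbert scheme $X^{[n]}$, a smooth variety of dimension $2n$
(\cite{Fog}). Cohomology has coefficients in a fixed commutative
$\QQ$-algebra $A$.

For $k\ge1$, let $\Gamma^{n,k}\subset X^{[n+k]}\times X\times X^{[n]}$ be the
reduced closure of the set of triples $(\xi\sqcup\eta,z,\xi)$, where $\eta$
has length $k$ and is supported at the point $z\notin\xi$. The \emph{creation
operator} of a class $\alpha\in H^*(X)$ is
\[
  q_k(\alpha)\colon H^*(X^{[n]})\to H^*(X^{[n+k]}),\qquad
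  \beta\mapsto \mathrm{pr}_{1*}\bigl((\mathrm{pr}_2^*\alpha\cdot
  \mathrm{pr}_3^*\beta)\cap[\Gamma^{n,k}]\bigr).
\]
These operators commute in the graded sense, and they produce the cohomology
of all the $X^{[n]}$ from the \emph{vacuum} $\vac:=1\in H^*(X^{[0]})$
(\cite{Gro}, \cite{Nak97}). For a tuple $\lambda=(\lambda_1,\dots,\lambda_r)$
of positive integers with sum $|\lambda|$, put
\[
  q_\lambda(\alpha):=\sum q_{\lambda_1}(\alpha_{(1)})\cdots
  q_{\lambda_r}(\alpha_{(r)}),
\]
where $\sum\alpha_{(1)}\otimes\dots\otimes\alpha_{(r)}=\delta^r_!\alpha$ is
the push-forward of $\alpha$ along the diagonal $X\to X^r$.

Let $\phi$ be a multiplicative characteristic class over $A$. Boissi\`ere and
Nieper-Wi\ss kirchen showed that its values on the Hilbert schemes have a
universal shape (\cite{Boi}, \cite{BN1}; the statements are collected
in~\cite{BN2}): There are polynomials $U_\lambda$ over $A$, one for each
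non-empty partition $\lambda$, such that
\begin{equation}\label{eq:universal}
  \sum_{n\ge0}\phi(\cT_{X^{[n]}})
  =\exp\Bigl(\sum_\lambda q_\lambda\bigl(U_\lambda(K_X,e_X)\bigr)\Bigr)\vac
\end{equation}
in $\prod_nH^*(X^{[n]})$ for every surface $X$. Here $K_X$ is the canonical
class and $e_X$ is the Euler class. For a line bundle $\cF$ on $X$, the
\emph{tautological bundle} $\cF^{[n]}$ has fibre $H^0(\cF\otimes\cO_\xi)$ at
$\xi$. The series $\sum_n\phi(\cF^{[n]})$ has the same shape, with universal
polynomials in $K_X$, $e_X$ and $c_1(\cF)$.

These results leave the coefficients of the $U_\lambda$ undetermined.
Nieper-Wi\ss kirchen (\cite{NW07}, extending~\cite{NW06}) gave in closed form
all those that matter when $X$ is non-compact and simply-connected. They make
up three series. He takes the first from a calculation on the affine plane
in~\cite{BN1}; for a recent treatment of that case see~\cite{Thi}. He obtains
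the other two by equivariant localisation on the total spaces of
$\cO_{\PP^1}(-2)$ and $\cO_{\PP^1}(-3)$. This requires the description of the
fixed points by Jack polynomials (\cite{LQW}) and the evaluation of sums over
pairs of partitions. We know of no other proof of the full theorem.

Here we also start from~\eqref{eq:universal}, but we find all three series
from two lines in $\PP^2$. The subschemes with $n$ points on one line and $m$
points on the other are parametrised by a blow-up of $\PP^n\times\PP^m$. On
this blow-up, the tangent bundle of the Hilbert scheme is an explicit
combination of line bundles in $K$-theory, and Lagrange inversion sums the
resulting integrals at once. The only further result on Hilbert schemes that
we quote is the standard expression~\eqref{eq:tangent} for the tangent bundle.

Several ideas are borrowed. Substituting $x^k+y^k$ for a creation operator,
and finishing with Lagrange inversion, both come from~\cite{NW07}; our point
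is that this substitution is an integral over a simple variety. The link
between symmetric products of an embedded curve and creation operators is due
to Grojnowski and Nakajima (\cite{Gro}, \cite[Chapter~9]{Nak99}), and
Lemma~\ref{lem:rho} is a variant of their formula for two curves. The
blow-ups are known as components of the Hilbert schemes of a nodal curve
(\cite{Ran}, \cite[Section~5]{Kiv}). Evaluating universal series on
$(\PP^1)^{[n]}=\PP^n$ is a familiar device for tautological integrals, see
e.g.~\cite{MOP}. No result about these curves or blow-ups is assumed below.

\section{The results}

Let $f\in1+xA[[x]]$ be the power series of $\phi$, so that a bundle with Chern
roots $x_i$ has the class $\prod_if(x_i)$. Put $F(x):=f(x)f(-x)$ and
$G(x):=x/F(x)$, and write $g$ for the inverse of $G$ under composition.

\begin{theorem}[\cite{NW07}]\label{thm:tangent}
For every non-compact simply-connected surface $X$,
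\[
  \sum_{n\ge0}\phi(\cT_{X^{[n]}})=\exp\Bigl(
  \sum_{k\ge1}\bigl(a_kq_k(1)+b_kq_k(K_X)\bigr)
  +\sum_{k,l\ge1}a_{k,l}q_{(k,l)}(1)\Bigr)\vac,
\]
where
\begin{gather*}
  \sum_{k\ge1}ka_kx^k=g(x),\qquad
  \sum_{k\ge1}b_kx^k=\frac12\log\frac{f(-g(x))^2}{g'(x)},\\
  \sum_{k,l\ge1}a_{k,l}x^ky^l
  =\frac12\log\frac{(x-y)\,F(g(x)-g(y))}{g(x)-g(y)}.
\end{gather*}
\end{theorem}

The proof occupies Sections~\ref{sec:proof} and~\ref{sec:lemmas}. As
in~\cite{NW07}, the Chern character is obtained by linearising.

\begin{corollary}
For $X$ as above,
\[
  \sum_{n\ge0}\ch(\cT_{X^{[n]}})=\Bigl(
  \sum_{k\ge1}\bigl(a_kq_k(1)+b_kq_k(K_X)\bigr)
  +\sum_{k,l\ge1}a_{k,l}q_{(k,l)}(1)\Bigr)\exp(q_1(1))\vac,
\]
where now $\sum a_kx^k=2\sinh x$, $\sum b_kx^k=-(1+x)\sinh x$, and
\[
  \sum_{k,l\ge1}a_{k,l}x^ky^l=\cosh(x-y)-\frac{x\cosh x-y\cosh y}{x-y}.
\]
\end{corollary}

\begin{proof}
Take $A=\QQ[\epsilon]/(\epsilon^2)$ and $f=1+\epsilon(\exp x-1)$. Then
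$\phi=1+\epsilon(\ch-\ch_0)$ and $g=x+2\epsilon x(\cosh x-1)$. Extract the
coefficient of $\epsilon$ in Theorem~\ref{thm:tangent} and add the ranks,
which contribute $2q_1(1)\exp(q_1(1))\vac$.
\end{proof}

(The value $a_{2m+1}=2/(2m+1)!$ agrees with~\cite[Theorem~1.1]{Boi}. The arXiv
version of~\cite{NW07} prints it with an extra factor $1/(2m+1)$.)

For the tautological bundles, put $H(x):=x/f(-x)$ and write $h$ for its
inverse under composition.

\begin{theorem}[\cite{NW07}]\label{thm:taut}
For every line bundle $\cF$ on a non-compact simply-connected surface $X$, the
series $\sum_{n\ge0}\phi(\cF^{[n]})$ equals
\[
  \exp\Bigl(\sum_{k\ge1}\bigl(a_kq_k(1)+b_kq_k(K_X)+c_kq_k(c_1(\cF))\bigr)
  +\sum_{k,l\ge1}a_{k,l}q_{(k,l)}(1)\Bigr)\vac,
\]
where
\begin{gather*}
  \sum_{k\ge1}ka_kx^k=h(x),\qquad
  \sum_{k\ge1}b_kx^k=\frac12\log\frac{h(x)^2}{x^2h'(x)},\qquad
  \sum_{k\ge1}c_kx^k=\log\frac x{h(x)},\\
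  \sum_{k,l\ge1}a_{k,l}x^ky^l
  =\frac12\log\frac{(x-y)h(x)h(y)}{xy\,(h(x)-h(y))}.
\end{gather*}
\end{theorem}

Its proof, which is left out in~\cite{NW07}, is given at the end of the paper.

\begin{remark}
Of the hypotheses on $X$, we use only that $H^4(X,\QQ)=0$ and that the map
$H^1_c(X,\QQ)\to H^1(X,\QQ)$ is zero. The latter holds as soon as $H^1(X,\QQ)$
or $H^3(X,\QQ)$ vanishes. For an arbitrary surface, the same terms occur in
the exponent, along with further ones.
\end{remark}

\section{The proof}\label{sec:proof}

Let $X$ be non-compact and simply-connected. We first check which terms
of~\eqref{eq:universal} survive. As $H^4(X)=0$, we have $e_X=K_X^2=0$. By
Poincar\'e duality, a homogeneous class $\delta^r_!\alpha$ is determined by
the numbers $\int_X\alpha\beta_1\cdots\beta_r$ with homogeneous
$\beta_i\in H^*_c(X)$. Let $r\ge2$. Then the product vanishes if some
$\beta_i$ maps to zero in $H^*(X)$. Since $H^0_c(X)=H^1(X)=0$, a non-zero
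integral requires $\deg\beta_i\ge2$ for all $i$, hence $r=2$ and
$\deg\alpha=0$.

Thus only $q_k(1)$, $q_k(K_X)$ and $q_{(k,l)}(1)=q_{(l,k)}(1)$ survive. Write
the corresponding part of the universal exponent as in
Theorem~\ref{thm:tangent}, with unknown coefficients $a_k$, $b_k$ and
$a_{k,l}=a_{l,k}$, and set
\[
  a(x):=\sum_{k\ge1}a_kx^k,\qquad b(x):=\sum_{k\ge1}b_kx^k,\qquad
  a(x,y):=\sum_{k,l\ge1}a_{k,l}x^ky^l.
\]
These series do not depend on the surface. We determine them on $S:=\PP^2$.
Let $\ell\in H^2(S)$ be the class of a line, so that $K_S=-3\ell$.

Fix two distinct lines $C,D\subset S$, meeting at $o$. For $n,m\ge0$, let
\[
  \pi\colon W=W_{n,m}\to C^{[n]}\times D^{[m]}=\PP^n\times\PP^m
\]
be the blow-up of the locus where both divisors contain $o$. This locus is a
product of two hyperplanes, and is empty if $nm=0$. Let $E$ be the exceptional
divisor and $p\colon W\times S\to W$ the projection.

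The two universal divisors pull back to subschemes $\Xi_C\subset W\times C$
and $\Xi_D\subset W\times D$ of $W\times S$. Their scheme-theoretic
intersection is cut out in $W\times\{o\}$ by the equations of the two
hyperplanes, so it is $E\times\{o\}$. For their union $\Xi$ we therefore have
an exact sequence
\begin{equation}\label{eq:union}
  0\to\cO_\Xi\to\cO_{\Xi_C}\oplus\cO_{\Xi_D}\to\cO_{E\times\{o\}}\to0.
\end{equation}
All these subschemes are finite over $W$. Hence $p_*\cO_\Xi$ is the kernel of
a surjection from a vector bundle of rank $n+m$ onto $\cO_E$. As $E$ is a
Cartier divisor, this kernel is locally free of rank $n+m$. So $\Xi$ is flat
over $W$ and defines a morphism $\iota\colon W_{n,m}\to S^{[n+m]}$. We put
\[
  \rho\colon\prod_{N\ge0}H^*(S^{[N]})\to A[[x,y]],\qquad
  (\beta_N)_N\mapsto\sum_{n,m\ge0}x^ny^m\int_{W_{n,m}}\iota^*\beta_{n+m}.
\]

By Lemma~\ref{lem:rho} below, $\Theta\mapsto\rho(\Theta\vac)$ is a ring
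homomorphism on power series $\Theta$ in the creation operators, and it sends
\begin{equation}\label{eq:qlambda}
  q_{(\lambda_1,\dots,\lambda_r)}(\alpha)\ \longmapsto\
  \prod_{i=1}^r(x^{\lambda_i}+y^{\lambda_i})\cdot\int_S\alpha\,\ell^r.
\end{equation}
The integral vanishes unless $(r,\deg\alpha)$ is $(1,2)$ or $(2,0)$. For
$\Phi:=\sum_N\phi(\cT_{S^{[N]}})$ and $Z(x,y):=\rho(\Phi)$,
formula~\eqref{eq:universal} thus gives
\begin{equation}\label{eq:logZ}
  \log Z(x,y)=-3b(x)-3b(y)+a(x,x)+2a(x,y)+a(y,y).
\end{equation}

To see $a(x)$ as well, we insert a divisor class. Let $\mu\in H^2(S^{[N]})$ be
the pull-back of $\sum_i\mathrm{pr}_i^*\ell\in H^2(S^N/\mathfrak S_N)$ under
the Hilbert--Chow morphism. At a point $(\xi',z,\xi)$ of $\Gamma^{n,k}$, the
cycle of $\xi'$ is the cycle of $\xi$ plus $kz$. The projection formula
therefore gives $[\mu,q_k(\alpha)]=k\,q_k(\ell\alpha)$, and so
$[\mu,q_\lambda(\alpha)]=|\lambda|\,q_\lambda(\ell\alpha)$. As $\mu\vac=0$, we
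get
\[
  \mu\Phi=\sum_\lambda|\lambda|\,
  q_\lambda\bigl(\ell\,U_\lambda(K_S,e_S)\bigr)\,\Phi.
\]
Under~\eqref{eq:qlambda}, only the terms $ka_kq_k(\ell)$ of this sum remain.
Hence
\begin{equation}\label{eq:mu}
  \rho(\mu\Phi)=\bigl(xa'(x)+ya'(y)\bigr)Z(x,y).
\end{equation}

Lemma~\ref{lem:Z} evaluates $\rho(\Phi)$ and $\rho(\mu\Phi)$ directly.
Comparing it with~\eqref{eq:mu} at $y=0$ gives $xa'(x)=g(x)$. Comparing it
with~\eqref{eq:logZ} gives
\begin{gather*}
  2a(x,y)=\log\frac{Z(x,y)}{Z(x,0)Z(0,y)}=\log\frac{x-y}{G(g(x)-g(y))},\\
  a(x,x)-3b(x)=\log Z(x,0)=\log g'(x)-3\log f(-g(x)).
\end{gather*}
The first line is the asserted formula for the $a_{k,l}$. At $y=x$ it reads
$2a(x,x)=-\log g'(x)$, so the second line becomes
$b(x)=\log f(-g(x))-\frac12\log g'(x)$. Theorem~\ref{thm:tangent} now rests
on the two lemmas alone.

\section{Two intersection formulas}\label{sec:lemmas}

The first lemma is a count of transversal intersection points.

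\begin{lemma}\label{lem:rho}
For $k_1,\dots,k_r\ge1$ and $\alpha_1,\dots,\alpha_r\in H^*(S)$,
\[
  \rho\bigl(q_{k_1}(\alpha_1)\cdots q_{k_r}(\alpha_r)\vac\bigr)
  =\prod_{i=1}^r\Bigl((x^{k_i}+y^{k_i})\int_S\alpha_i\,\ell\Bigr).
\]
\end{lemma}

\begin{proof}
We may assume $\alpha_i=\ell^{d_i}$ with $d_i\in\{0,1,2\}$. By their
definition, the creation operators commute with restriction to an open subset
$V\subset S$. If $V$ contains $C\cup D$, then $\iota$ factors through
$V^{[n+m]}$, so we may calculate on $V$.

The class $\ell^2$ vanishes on the complement of a point off $C\cup D$. So
both sides are zero if some $d_i=2$. Otherwise, note that the class to be
integrated has complex degree $\sum(k_i+d_i-1)$, while $\dim W=\sum k_i$. So
both sides are zero unless all $d_i=1$.

In that case, choose general lines $Y_1,\dots,Y_r$, and let $V$ be the
complement of their pairwise intersections. In $V$ the $Y_i$ are disjoint.
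Over the pairs $(z,\xi)$ with $z\notin\xi$, the variety $\Gamma^{n,k}$ is a
locally trivial bundle whose fibre consists of the subschemes of length $k$
supported at $z$. By induction on $r$, the class
$q_{k_1}([Y_1])\cdots q_{k_r}([Y_r])\vac$ on $V$ is therefore the fundamental
class of the reduced subvariety
\[
  \Sigma:=\{\eta_1\sqcup\dots\sqcup\eta_r\mid
  \text{$\eta_i$ has length $k_i$ and is supported at one point of $Y_i$}\}.
\]
If such a subscheme lies in $\iota(W)$, then each $\eta_i$ is supported at
$Y_i\cap C$ or at $Y_i\cap D$. In particular it avoids $o$, so it comes from
$W\setminus E$, and $\eta_i$ is the divisor $k_i(Y_i\cap C)$ on $C$ or the
divisor $k_i(Y_i\cap D)$ on $D$. Each of these $2^r$ choices gives exactly one
point of $\coprod_{n,m}W_{n,m}$. Counted with the weights $x^ny^m$, these
points add up to $\prod_i(x^{k_i}+y^{k_i})$.

It remains to see that they are transversal intersections. Near each of them,
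the Hilbert scheme, $W$ and $\Sigma$ split analytically into products over the
$r$ points of the support. So let $r=1$, and choose affine coordinates $s,t$
with $Y_1=\{s=0\}$ and, say, $C=\{t=0\}$. The ideals
\[
  \bigl(s^k-\sigma(s),\ t-\tau(s)\bigr),\qquad\deg\sigma,\deg\tau<k,
\]
form an open chart $\CC^{2k}$ of $S^{[k]}$, with the coefficients of $\sigma$
and $\tau$ as coordinates. In this chart $\Sigma=\{\sigma=0\}$ and
$C^{[k]}=\{\tau=0\}$, and these are transversal.
\end{proof}

\begin{lemma}\label{lem:Z}
We have
\[
  \rho(\Phi)=\frac{g'(x)}{f(-g(x))^3}\cdot\frac{g'(y)}{f(-g(y))^3}\cdot
  \frac{x-y}{G(g(x)-g(y))}
\]
and $\rho(\mu\Phi)=(g(x)+g(y))\,\rho(\Phi)$.
\end{lemma}

\begin{proof}
On $W$, consider the line bundles $L:=\pi^*\cO(-1,0)$, $M:=\pi^*\cO(0,-1)$ and
$J:=\cO(-E)$. Call their first Chern classes $-u$, $-v$ and $-w$.

By~\cite[Proposition~2.2]{EGL}, the tangent bundle of the Hilbert scheme of a
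projective surface has the class
\begin{equation}\label{eq:tangent}
  \cT=p_!\bigl(\cO_\Xi+\cO_\Xi^\vee-\cO_\Xi^\vee\cdot\cO_\Xi\bigr)
\end{equation}
in $K$-theory, where $\Xi$ is the universal subscheme and $p$ is the
projection along the surface. By flatness and base change, the same formula
with our family $\Xi\subset W\times S$ gives $\iota^*\cT$.

In $K(S)$, a line has the class $\kappa:=1-\cO(-1)$ and a point has the class
$\kappa^2$. We have $\kappa^3=0$, $\kappa^\vee=-\kappa-\kappa^2$ and
$\chi(\kappa)=\chi(\kappa^2)=1$. The ideal of $\Xi_C$ in $W\times C$ is
$L\boxtimes\cO_C(-n)$, so $\cO_{\Xi_C}=\kappa-L(\kappa-n\kappa^2)$, and
likewise for $D$. Now~\eqref{eq:union} gives
\begin{equation}\label{eq:PQ}
  \cO_\Xi=P\kappa+Q\kappa^2,\qquad P:=2-L-M,\qquad Q:=nL+mM+J-1.
\end{equation}
Inserting this into~\eqref{eq:tangent} and using
$PP^\vee=2P+2P^\vee+LM^\vee+L^\vee M-2$, we find
\begin{align*}
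  \iota^*\cT&=(P+Q)+(Q^\vee-2P^\vee)+PP^\vee\\
  &=Q+Q^\vee+3P+LM^\vee+L^\vee M-2.
\end{align*}
Therefore
\begin{equation}\label{eq:phi}
  \iota^*\phi(\cT)=\frac{F(u)^nF(v)^mF(w)\,F(u-v)}{f(-u)^3f(-v)^3}.
\end{equation}

Next we push forward along $\pi$. The equations of the two hyperplanes give a
surjection $L\oplus M\to J$, that is, a nowhere vanishing section of
$(L^\vee\oplus M^\vee)\otimes J$. Hence $(w-u)(w-v)=0$, and linear
interpolation gives
\[
  F(w)=\frac{uF(v)-vF(u)}{u-v}+\frac{F(u)-F(v)}{u-v}\,w,
\]
where the quotients are formed in $A[[u,v]]$. Since $\pi_*1=1$ and $\pi_*w=0$,
\begin{equation}\label{eq:push}
  \pi_*F(w)=F(u)F(v)\,\frac{G(u)-G(v)}{u-v}.
\end{equation}
Integration over $\PP^n\times\PP^m$ extracts the coefficient $[u^nv^m]$.
So~\eqref{eq:phi} and~\eqref{eq:push} yield
\begin{gather*}
  \int_{W_{n,m}}\iota^*\phi(\cT)=[u^nv^m]\,F(u)^{n+1}F(v)^{m+1}\Psi(u,v),\\
  \Psi(u,v):=\frac{G(u)-G(v)}{G(u-v)\,f(-u)^3f(-v)^3}.
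\end{gather*}

The power series $\Psi$ does not depend on $n$ and $m$. For any power series
$\psi$, the substitution $u=g(x)$ gives Lagrange's formula
\begin{equation}\label{eq:lagrange}
  [u^n]\,F(u)^{n+1}\psi(u)=\res\frac{\psi(u)\,du}{G(u)^{n+1}}
  =[x^n]\,g'(x)\,\psi(g(x)).
\end{equation}
Applying it in each variable, we obtain
$\rho(\Phi)=g'(x)g'(y)\Psi(g(x),g(y))$, which is the first claim.

Finally, $\iota^*\mu=u+v$. Indeed, $\iota$ followed by the Hilbert--Chow
morphism is $\pi$ followed by the addition of cycles, and
$\sum_i\mathrm{pr}_i^*\ell$ has degree one on the line traced out in $\PP^n$
or $\PP^m$ when a single point moves along $C$ or $D$. Inserting $\mu$ thus
replaces $\Psi$ by $(u+v)\Psi$, and the second claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:taut}]
Section~\ref{sec:proof} applies to the universal formula for the $\cF^{[n]}$,
with one more unknown series $c(x):=\sum c_kx^k$. Take $\cF=\cO(d)$ on $S$ and
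$\Phi:=\sum_N\phi(\cF^{[N]})$. Then~\eqref{eq:mu} is unchanged, and the right
hand side of~\eqref{eq:logZ} gains the summand $d\,c(x)+d\,c(y)$.

By~\eqref{eq:PQ}, we have
$\iota^*\cF^{[n+m]}=p_!\bigl(\cO_\Xi\cdot(1-\kappa)^{-d}\bigr)=(d+1)P+Q$, so
\[
  \iota^*\phi(\cF^{[n+m]})=f(-u)^{n-d-1}f(-v)^{m-d-1}f(-w).
\]
Formulas~\eqref{eq:push} and~\eqref{eq:lagrange} hold equally with $f(-x)$,
$H$, $h$ in place of $F(x)$, $G$, $g$. As $f(-h(x))=h(x)/x$, they give
\[
  Z(x,y)=h'(x)h'(y)\Bigl(\frac{xy}{h(x)h(y)}\Bigr)^{d+1}\frac{x-y}{h(x)-h(y)}
\]
and $\rho(\mu\Phi)=(h(x)+h(y))Z(x,y)$. The stated values of $a(x)$ and
$a(x,y)$ follow as before. In particular
$2a(x,x)=\log\bigl(h(x)^2/(x^2h'(x))\bigr)$, and so
\[
  d\,c(x)-3b(x)+a(x,x)=\log Z(x,0)=d\log\frac x{h(x)}-2a(x,x).
\]
Taking $d=0$ and $d=1$ gives $b(x)=a(x,x)$ and $c(x)=\log(x/h(x))$.
\end{proof}

\begin{thebibliography}{MOP19}

\bibitem[Boi05]{Boi}
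S.~Boissi\`ere, \emph{Chern classes of the tangent bundle on the Hilbert
scheme of points on the affine plane}, J. Algebraic Geom. \textbf{14} (2005),
761--787.

\bibitem[BN07a]{BN1}
S.~Boissi\`ere and M.~A. Nieper-Wi\ss kirchen, \emph{Universal formulas for
characteristic classes on the Hilbert schemes of points on surfaces},
J. Algebra \textbf{315} (2007), 924--953.

\bibitem[BN07b]{BN2}
S.~Boissi\`ere and M.~A. Nieper-Wi\ss kirchen, \emph{Generating series in the
cohomology of Hilbert schemes of points}, LMS J. Comput. Math. \textbf{10}
(2007), 254--270; arXiv:math/0610837.

\bibitem[EGL01]{EGL}
G.~Ellingsrud, L.~G\"ottsche and M.~Lehn, \emph{On the cobordism class of the
Hilbert scheme of a surface}, J. Algebraic Geom. \textbf{10} (2001), 81--100;
arXiv:math/9904095.

\bibitem[Fog68]{Fog}
J.~Fogarty, \emph{Algebraic families on an algebraic surface}, Amer. J. Math.
\textbf{90} (1968), 511--521.

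\bibitem[Gro96]{Gro}
I.~Grojnowski, \emph{Instantons and affine algebras I: the Hilbert scheme and
vertex operators}, Math. Res. Lett. \textbf{3} (1996), 275--291.

\bibitem[Kiv17]{Kiv}
O.~Kivinen, \emph{Homology of Hilbert schemes of reducible locally planar
curves}, arXiv:1711.06444.

\bibitem[LQW04]{LQW}
W.-P. Li, Z.~Qin and W.~Wang, \emph{The cohomology rings of Hilbert schemes
via Jack polynomials}, CRM Proc. Lecture Notes \textbf{38} (2004), 249--258.

\bibitem[MOP17]{MOP}
A.~Marian, D.~Oprea and R.~Pandharipande, \emph{The combinatorics of Lehn's
conjecture}, arXiv:1708.08129.

\bibitem[Nak97]{Nak97}
H.~Nakajima, \emph{Heisenberg algebra and Hilbert schemes of points on
projective surfaces}, Ann. of Math. (2) \textbf{145} (1997), 379--388.

\bibitem[Nak99]{Nak99}
H.~Nakajima, \emph{Lectures on Hilbert schemes of points on surfaces},
University Lecture Series, vol.~18, Amer. Math. Soc., 1999.

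\bibitem[NW06]{NW06}
M.~A. Nieper-Wi\ss kirchen, \emph{Equivariant cohomology, symmetric functions
and the Hilbert scheme of points on the total space of the invertible sheaf
$\cO_{\PP^1}(-2)$ over the projective line}, arXiv:math/0610834.

\bibitem[NW07]{NW07}
M.~A. Nieper-Wi\ss kirchen, \emph{Characteristic classes of the Hilbert
schemes of points on non-compact simply-connected surfaces}, arXiv:0707.3268.

\bibitem[Ran04]{Ran}
Z.~Ran, \emph{A note on Hilbert schemes of nodal curves}, arXiv:math/0410037.

\bibitem[Thi26]{Thi}
J.-Y. Thibon, \emph{Differential operators for the graded Farahat--Higman
algebra and the Hilbert scheme of the plane}, arXiv:2612.09716.

\end{thebibliography}

\end{document}
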